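\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Online bin packing beyond cardinality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In class constrained bin packing every item has a size and a color, and a bin may hold items of at most $k$ colors. Bin packing with cardinality constraints is the case where no color is repeated. We show that the best asymptotic competitive ratio of a deterministic online algorithm for class constrained bin packing is $2+\Theta(\frac 1k)$. Our upper bound of $2+\frac{2}{k-1}$ improves the bound $2.63492$ for every $k\geq 5$. Our lower bound is the first one above $2$, and it shows that repeated colors make the problem strictly harder. Randomization does not change the limit: we prove a lower bound of $2-\frac{2}{\sqrt k}$ for randomized algorithms, which holds already for cardinality constraints. Additionally, for two-dimensional vector packing, which also generalizes cardinality constraints, we obtain the ratio $2.61+\eps$, below the ratio $2.7$ of First Fit.
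\end{abstract}

\section{Introduction}\label{intro}
An input of class constrained bin packing (CCBP) is a sequence of items, where item $i$ has a size $s_i\in(0,1]$ and a color, together with an integer parameter $k$. The items are to be assigned to as few bins as possible, so that every bin has total size at most $1$ and contains at most $k$ distinct colors. The problem models storage devices that have a limited load and can keep a limited number of files \cite{ST04,XM08}. If all colors are distinct, the second constraint bounds the number of items, and we obtain bin packing with cardinality constraints (BPCC) \cite{KSS75,BCKK04,DE14}.

An online algorithm must assign each item before it sees the next one. We write $A(L)$ for the number of bins of algorithm $A$ on input $L$, and $OPT(L)$, or just $OPT$, for the minimum possible number. The asymptotic competitive ratio of $A$ is the limit, as $K$ grows, of the supremum of $A(L)/OPT(L)$ over the inputs with $OPT(L)\geq K$. For a randomized algorithm the input is fixed in advance and $A(L)$ is the expected cost. The total size of a set $B$ of items is denoted by $s(B)$, and for a bin it is called its level.

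For BPCC, Babel et al.\ \cite{BCKK04} gave an algorithm of asymptotic ratio $2$ for all $k$. D\'osa and Epstein \cite{DE14} simplified it, under the name Thin and Fat, and showed that its absolute ratio is $2$ as well. They also proved that First Fit has asymptotic ratio $2.7-\frac 3k$ for $k\geq 10$. Balogh et al.\ \cite{BBDEL20} then proved deterministic lower bounds that tend to $2$ as $k$ grows. Thus the combined cost of the two constraints is $2$, rather than one plus the ratio of standard bin packing.

No such result was known for CCBP. Shachnai and Tamir \cite{ST04} proved a tight bound of $2$ for items of equal sizes. For general sizes, Xavier and Miyazawa \cite{XM08} obtained the ratio $2.75$. Epstein, Imreh, and Levin \cite{EIL10} improved it to $2.63492$, which is, to our knowledge, the best previous bound for general $k$. Their algorithm splits the colors into sets of $k$ and packs each set separately. The known lower bounds, those of \cite{BBDEL19} for $k=2,3$ and those inherited from BPCC, do not exceed $2$. Our main result closes this gap up to a term of order $\frac 1k$.

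\begin{theorem}\label{main}
Let $R_k$ be the infimum of the asymptotic competitive ratios of deterministic online algorithms for CCBP with parameter $k\geq 3$. Then
\[
2+\frac{1}{6k}-O(k^{-4/3})\;\leq\; R_k\;\leq\; 2+\frac{2}{k-1}.
\]
\end{theorem}

So $R_k$ has the same limit as the ratio of BPCC, but it approaches this limit from above. We do not determine the coefficient of $\frac 1k$, and we do not improve the known upper bounds for $k\leq 4$.

The lower bounds of \cite{BBDEL20} choose sizes according to the actions of the algorithm. For randomized algorithms, the known lower bounds for BPCC are those of \cite{DE14} and those coming from standard bin packing \cite{BBG12}, and they are at most about $1.54$. We prove a lower bound of $2-\frac 2{\sqrt k}$. Hence the randomized ratios of both problems also tend to $2$.

BPCC is also a special case of two-dimensional vector packing, where items are vectors in $[0,1]^2$ and each coordinate of a bin has capacity $1$. For this problem there is a lower bound of $2.03731$ \cite{BBDEL20}. The best upper bound was the ratio $2.7$ of First Fit, proved in 1976 \cite{GGJY76} (see \cite{BCEL21}). We improve it to $2.61+\eps$.

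The lower bounds appear in Section \ref{lb}. The algorithm for CCBP is presented and analyzed in Section \ref{alg}, and Section \ref{vec} deals with vector packing. The results are summarized in Table \ref{tab}.

\begin{table}[h!]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{||l|c|c|c|c||}
\hline\hline
\mbox{problem} & \mbox{prev. LB} & \mbox{new LB} & \mbox{prev. UB} & \mbox{new UB}\\
\hline
\mbox{CCBP} & 2-o(1)\ \cite{BBDEL20} & 2+\frac{1-o(1)}{6k} & 2.63492\ \cite{EIL10} & 2+\frac 2{k-1}\\
\hline
\mbox{BPCC, randomized} & \approx 1.54\ \cite{BBG12} & 2-\frac 2{\sqrt k} & 2\ \cite{BCKK04} & -\\
\hline
\mbox{vector packing, } d=2 & 2.03731\ \cite{BBDEL20} & - & 2.7\ \cite{GGJY76} & 2.61+\eps\\
\hline\hline
\end{array}
\]
\caption{\label{tab} Bounds on the asymptotic competitive ratio. The first two rows refer to large values of $k$.}
\end{table}

\section{Lower bounds}\label{lb}
Both constructions use the following procedure of Balogh et al.\ \cite{BBDEL20}, which allows us to decide whether a number is large or small after it has been used.

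\begin{lemma}\label{adapt}
Let $T\geq 1$ and $K\geq 2$ be integers, and let $0<\eps<1$. One can generate numbers $a_1,\ldots,a_T\in(0,\eps]$, where $a_t$ is arbitrarily labeled large or small before $a_{t+1}$ is generated, and $a_t$ depends only on the earlier labels, so that the following holds. There is a value $\eta\in[\eps K^{-2^T},\eps/K]$ such that all small numbers are at most $\eta$ and all large numbers are at least $K\eta$.
\end{lemma}
\begin{proof}
Keep an interval $[x,y]$, initially $[0,2^T]$, and let the next number be $\eps K^{-(x+y)/2}$. If it is labeled large, replace $x$ by $\frac{x+y}2$, and otherwise replace $y$ by $\frac{x+y}2$. At the end $y=x+1$, and we take $\eta=\eps K^{-y}$.
\end{proof}

\subsection{A lower bound for randomized algorithms}
In \cite{BBDEL20}, an item is labeled large when the algorithm opens a bin for it. We replace this rule by a biased coin.

\begin{theorem}\label{rand}
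For any $k\geq 2$, every randomized algorithm for BPCC, and thus also for CCBP, has asymptotic competitive ratio at least $2-\frac 2{\sqrt k}$.
\end{theorem}
\begin{proof}
Let $p=1/\sqrt k$. Apply Lemma \ref{adapt} with $K=k$ and $\eps=\frac 1k$, labeling each number large with probability $p$, independently. Present items of sizes $a_1,\ldots,a_T$. If $T'$ of them are small, continue with $M=\lfloor T'/(k-1)\rfloor$ items of size $1-(k-1)\eta>\frac 12$. Each of the last items can be packed with $k-1$ small items, and the remaining items can be packed $k-1$ to a bin. Thus $\frac Tk\leq OPT\leq \frac T{k-1}+1$.

The distribution of the input does not depend on the algorithm, so it suffices to bound the expected cost of a deterministic algorithm. Let $D$ be the number of its bins that contain a large item. Let $Q$ be the number of items, among the first $T$, that are put into a bin holding no large item at that time. The label of an item is independent of the bin chosen for it, so $E[D]=p\,E[Q]$. The other $T-Q$ items join bins that already have a large item, so $T-Q\leq (k-1)D$. Therefore $E[D]\geq T/(k-1+1/p)$.

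None of the last $M$ items fits with a large item or with another one of them. The expected cost is thus at least
\[
E[D]+E[M]\geq \frac{T}{k-1+1/p}+\frac{(1-p)T}{k-1}-1 .
\]
Letting $T$ grow, the ratio is at least $\frac{k-1}{k-1+\sqrt k}+1-\frac 1{\sqrt k}\geq 2-\frac 2{\sqrt k}$.
\end{proof}

\subsection{A lower bound above $\boldsymbol{2}$ for class constraints}
We now prove the lower bound of Theorem \ref{main}. The input starts with tiny items whose colors keep returning at increasing scales, until the algorithm stops copying colors into additional bins. At that point we know where the next items of many colors will go, and we can spoil bins at almost no cost for $OPT$.

Fix a large $k$ and a deterministic algorithm of asymptotic ratio $R$. We may assume $R\leq 2+\frac 1k$. Let $N$ be a large integer and $n=kN$. All the inputs below satisfy $N\leq OPT\leq 2N$, so the algorithm uses at most $R\cdot OPT+o(N)$ bins. Here $o(N)$ refers to $N\to\infty$ with $k$ fixed, while the constants in $O(\cdot)$ are absolute. Let
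\[
m=\lfloor k^{1/3}\rfloor,\qquad N'=\Big\lceil \frac n{k-m}\Big\rceil,\qquad T=(m-1)N',\qquad \sigma=m^{-2-2^{T+1}}<\frac 1k ,
\]
and let $\delta_r=\sigma\cdot(16n)^{r-3n-1}$ for $0\leq r\leq 3n+1$.

We first build a prefix that uses $n$ colors, called old colors. An {\it incidence} is a pair consisting of a color and a bin of the algorithm that contains this color. A color is {\it private} if it has exactly one incidence. The prefix starts with one item of size $\delta_0$ of every old color, and it continues in rounds $r=1,2,\ldots$. When round $r$ begins, no bin is marked. The round has two parts.

\noindent a. Choose as many bins as possible, but at most $N/6$, each containing at least two private colors. For every chosen bin, pick two of its private colors, present one item of size $\frac 23\delta_r$ of each, and mark the bin.

\noindent b. While some old color appears in no marked bin, present an item of that color of size $2\delta_r$, and mark the bin that receives it.

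As soon as an item creates a new incidence, the round is abandoned and the next round begins. The prefix ends with the first round that is not abandoned.

A round has at most one item of each color. By induction, the total size presented before round $r$ is at most $\delta_r/4$, since $\delta_r/4+2n\delta_r\leq\delta_{r+1}/4$. Hence during the first $3n$ rounds the total size is at most $\sigma$ and $OPT=N$. The algorithm therefore has at most $3N$ bins and at most $3n$ incidences. There are at least $n$ incidences initially, and each abandoned round adds one. So the prefix ends within $3n$ rounds, and its total size is at most $\sigma$.

Consider the last round. Let $\delta$ be its value of $\delta_r$, let $P$ be the number of marked bins, let $z$ be the number of bins marked in part a, and let $S=kP-n$. Every item of this round went into a bin that already had its color. Thus every marked bin has level above $\delta$, and part b had exactly $P-z$ items. Every old color appears in a marked bin. Therefore $S\geq 0$, and the marked bins together can accept at most $S$ items of distinct new colors.

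We consider three alternative continuations of the prefix. The first shows that there are many private colors.

\begin{lemma}\label{zlem}
$z\geq \frac N6-O(\frac Nk)-o(N)$.
\end{lemma}
\begin{proof}
Let $F\leq RN+o(N)$ be the number of bins after the prefix, and let $n_1$ be the number of private colors. These values did not change in the last round. Let $\ell=\lfloor k/3\rfloor$ and $N''=\lceil \frac n{k-\ell}\rceil\leq \frac 32N+1$. Present $\ell N''$ items of size $\frac 2{2\ell+1}$ with distinct new colors. We have $OPT\leq N''$, since a bin can hold $\ell$ new items together with all the items of $k-\ell$ old colors.

There are at least $2n-n_1$ incidences, so the $F$ existing bins accept at most $kF-2n+n_1$ new items. Every other bin accepts at most $\ell$. Hence
\[
F+N''-\frac{kF-2n+n_1}{\ell}\leq RN''+o(N).
\]
Using $\frac k\ell=3+O(\frac 1k)$ and $R\leq 2+\frac 1k$, we get
\[
\frac{n_1}{\ell}\geq \frac{2k}{\ell}N-\Big(\frac k\ell-1\Big)F-(R-1)N''-o(N)\geq 6N-4N-\frac 32N-O\Big(\frac Nk\Big)-o(N).
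\]
So $n_1\geq \frac{kN}6-O(N)-o(N)$. At least $(n_1-F)/k$ bins have two or more private colors, and the claim follows from the rule of part a.
\end{proof}

The second continuation shows that a marked bin must have, on average, room for almost one more color.

\begin{lemma}\label{slem}
$S\geq \big(1-O(k^{-1/3})\big)N-o(N)$.
\end{lemma}
\begin{proof}
All items of this continuation have distinct new colors. Apply Lemma \ref{adapt} with $K=m^2$ and $\eps=m^{-2}$, and present $T$ items of sizes $\frac 1m+a_t$. An item is labeled large if it is the first new item packed into an unmarked bin (possibly an empty one). Let $D$ be the number of large items, and note that $\sigma\leq\eta\leq m^{-4}$. Then present $N'-\lceil \frac D{m-1}\rceil$ last items of size $\frac 1m-m\eta$.

An offline solution uses $N'$ bins. Each receives all the items of at most $k-m$ old colors, and $m-1$ of the $T$ items. The large items are concentrated in $\lceil \frac D{m-1}\rceil$ bins, whose levels are at most $(m-1)(\frac 1m+\frac 1{m^2})+\eta\leq 1$. Every other bin also receives a last item, and its level is at most $(m-1)(\frac 1m+\eta)+(\frac 1m-m\eta)+\eta=1$.

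We turn to the algorithm. No bin holds $m$ of the first $T$ new items. Every unmarked bin that holds one of them has exactly one large item. Thus $(m-1)D+S\geq (m-1)N'$.

No bin holds $m+1$ new items, since $(m+1)(\frac 1m-m\eta)>1$. A bin with a large item holds at most $m-1$ new items, since $\frac 1m+m^2\eta+(m-1)(\frac 1m-m\eta)>1$. Let $Y$ be the number of unmarked bins that hold new items. Counting the new items gives $mY-D+S\geq mN'-\frac D{m-1}-1$. Substituting $D\geq N'-\frac S{m-1}$, we find
\[
mY\geq mN'+\frac{m-2}{m-1}N'-\frac m{m-1}S-1 .
\]
On the other hand, $P+Y\leq RN'+o(N)$ and $P\geq N\geq(1-\frac mk)(N'-1)$, so $Y\leq N'+\frac{m+1}kN'+o(N)$. The two bounds on $Y$ yield
\[
S\geq \Big(1-\frac 2m-\frac{m^2-1}k\Big)N'-o(N).
\]
The claim follows since $m=\lfloor k^{1/3}\rfloor$ and $N'\geq N$.
\end{proof}

\begin{theorem}\label{detlb}
Every deterministic algorithm for CCBP has asymptotic competitive ratio at least $2+\frac 1{6k}-O(k^{-4/3})$.
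\end{theorem}
\begin{proof}
We define the third continuation. Split the old colors into $N$ sets of $k$ colors, so that the $P-z$ colors used in part b of the last round lie in the first $\lceil\frac{P-z}k\rceil$ sets. There are $M=N-\lceil\frac{P-z}k\rceil$ other sets, and $M\geq \frac N3\geq 2z$ since $P\leq 3N$ and $k$ is large. We can therefore put the $2z$ colors used in part a of that round into distinct sets among these $M$.

The items of each of these $M$ sets have total size at most $\frac 23\delta+\frac 14\delta<\delta$. For each such set, present an item of size $1-\delta$ whose color belongs to the set. One bin per set suffices, so $OPT=N$.

The algorithm cannot put any of these items into a marked bin, nor two of them together. Using $P=N+\frac Sk$, its cost is at least
\[
P+M\geq P+N-\frac{P-z}k-1=2N+\frac{(1-\frac 1k)S-N+z}{k}-1 .
\]
By Lemmas \ref{zlem} and \ref{slem}, this is at least $\big(2+\frac 1{6k}-O(k^{-4/3})\big)N-o(N)$.
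\end{proof}

\section{An algorithm for class constraints}\label{alg}
Throughout this section $k\geq 3$. Our starting point is Thin and Fat \cite{BCKK04,DE14}. It closes bins in pairs that have total size above $1$ and at least $k$ items, so that either of the two trivial lower bounds on $OPT$ pays for the pairs. With repeated colors the second bound is lost. A color whose bin fills up must move to another bin, and it may do so many times while occupying just one place in an optimal solution.

We make two changes. One bin of a pair serves as a reserve for the colors of the other, and a bin with $k-1$ colors waits for a partner only while it is less than half full. We will see that every further appearance of a color can then be charged to the size of the item that causes it.

\subsection{The algorithm}
Some bins are {\it paired}. A pair consists of a {\it leader} and a {\it partner}, and it is never dissolved. A non-empty bin that is not paired is of one of three kinds, according to its current contents.

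\noindent 1. Thin bins have at most $k-2$ colors.

\noindent 2. Fat bins have $k-1$ colors and level below $\frac 12$.

\noindent 3. Retired bins have $k-1$ colors and level at least $\frac 12$.

For each color, the algorithm keeps a list of bins called its {\it homes}, which is initially empty. An item $i$ of color $c$ is packed by the first step that succeeds.

\noindent {\bf Step 1.} Examine the homes of $c$ in the order of the list. At a home $B$, pack $i$ into $B$ if $s(B)+s_i\leq 1$. If it does not fit, $B$ is a leader, and $i$ can be added to the partner of $B$ without violating either constraint, pack it there. Otherwise move to the next home.

\noindent {\bf Step 2.} If some fat bin $B$ has $s(B)+s_i>1$, pack $i$ into a new bin, and make that bin the partner of $B$.

\noindent {\bf Step 3.} If some thin bin $B$ has $s(B)+s_i\leq 1$, pack $i$ into $B$. If this makes $B$ fat and another thin bin exists, make one such bin the partner of $B$.

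\noindent {\bf Step 4.} If there are both a fat bin $B$ and a thin bin $B'$, pack $i$ into $B$, and make $B'$ the partner of $B$.

\noindent {\bf Step 5.} Pack $i$ into a new bin.

In Steps 2--5, the bin that receives $i$ is appended to the list of $c$. An unpaired bin is a home of all its colors, so in these steps the receiving bin did not contain $c$ before. We call this algorithm $ALG$.

\begin{lemma}\label{inv}
The packing is feasible, and the following hold at all times.

i. The levels of any two thin bins sum to more than $1$.

ii. The levels of the two bins of a pair sum to more than $1$.

iii. If there is a fat bin, then there is at most one thin bin.

iv. A leader had $k-1$ colors and level below $\frac 12$ at some moment, and its level was below $\frac 12$ until it was paired.
\end{lemma}
\begin{proof}
Feasibility needs an argument only in Step 4. There $B$ has $k-1$ colors, and it has enough space because Step 2 failed.

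Thin bins are created only in Step 5, when the item fits into no thin bin. Levels never decrease, so part i holds. Part ii holds for Step 2 by its condition, for Step 3 by part i, and for Step 4 because $s(B')+s_i>1$.

A fat bin is created only in Step 3, and it remains unpaired only if no thin bin is left. If Step 5 is reached while a fat bin exists, then there is no thin bin. This proves part iii. Part iv holds since only fat bins become leaders.
\end{proof}

\subsection{Analysis}
From now on, levels refer to the final packing unless stated otherwise. Let $V$ be the total size of the items and $C$ the number of colors. Clearly $V\leq OPT$ and $C\leq k\cdot OPT$.

A {\it unit} is a pair, a fat bin, or a retired bin of the final packing. For a unit $U$, let $s(U)$ be the total size of its items, and let $g(U)$ be the largest free space in one of its bins.

Every unit has a {\it key bin}. For a unit of one bin, it is that bin. For a pair with leader $B$ and partner $B'$, it is $B'$ if $B'$ has $k$ colors and $s(B')<s(B)$, and it is $B$ otherwise. A key bin has at least $k-1$ colors. For each of the first $k-1$ colors that entered it, call the first item of that color in this bin a {\it key item} of $U$. Let $\varphi(U)$ be the total size of the $k-1$ key items.

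\begin{claim}\label{half}
For every pair $U$ we have $2\varphi(U)\leq s(U)$.
\end{claim}
\begin{proof}
If the key bin is the leader, then $\varphi(U)<\frac 12$ by Lemma \ref{inv}(iv), while $s(U)>1$. If it is the partner, then it is the bin of smaller level in the pair.
\end{proof}

We assign to each key item a {\it position} in the list of its color. If the item was packed in one of Steps 2--5, its position is the home that was appended for it. Otherwise it was packed into a partner in Step 1, and its position is the corresponding leader. In both cases the position is a bin of the item's own unit. Key items of one color lie in different units, and so they have different positions.

\begin{lemma}\label{order}
Let $i$ be a key item of a unit $U$, and let $j$ be a key item of the same color whose position is later in the list. Then $s_j>\min\{\frac 12,g(U)\}$.
\end{lemma}
\begin{proof}
Let $c$ be the color and let $H$ be the position of $i$. Lists grow only at their ends, so $j$ was examined at $H$ and was not packed there. In particular, $s_j>1-s(H)$.

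If $U$ has one bin, we are done. Suppose that $H$ is the partner in a pair. Then $i$ was packed into $H$, so $H$ is the key bin. Its free space is $g(U)$, and we are done again.

Suppose that $H$ is a leader, with partner $H'$. If $H$ was not yet paired when $j$ arrived, then its level at that time was below $\frac 12$, and so $s_j>\frac 12$. Otherwise $j$ was rejected by $H'$ as well. If the reason was its size, then $s_j$ exceeds the free space of both bins. If not, then $H'$ had $k$ colors, all different from $c$. In this case $i\notin H'$, so the key bin is $H$. As $H'$ has $k$ colors, this means that $s(H')\geq s(H)$, and thus $g(U)=1-s(H)<s_j$.
\end{proof}

\begin{lemma}\label{charge}
For any set $\mathcal U$ of units,
\[
(k-1)\sum_{U\in\mathcal U}\min\{1,2g(U)\}\leq C+2\sum_{U\in\mathcal U}\varphi(U).
\]
\end{lemma}
\begin{proof}
On the left side, each key item of a unit $U\in\mathcal U$ contributes $\min\{1,2g(U)\}$. Fix a color, and sort its key items in units of $\mathcal U$ by position. The last one contributes at most $1$. By Lemma \ref{order}, every other one contributes at most twice the size of its successor. Summing over the colors proves the inequality.
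\end{proof}

\begin{theorem}\label{ub}
For every input $L$ we have $ALG(L)\leq \big(2+\frac 2{k-1}\big)OPT(L)+1$.
\end{theorem}
\begin{proof}
We consider two cases.

\noindent{\bf Case 1.} There is no fat bin at the end. Pairs have total size above $1$, retired bins have level at least $\frac 12$, and all thin bins but one have level above $\frac 12$. Thus $ALG(L)\leq 2V+1$.

\noindent{\bf Case 2.} There is a fat bin at the end. By Lemma \ref{inv}(iii), all bins except at most one belong to units. Let $\mathcal U$ consist of all pairs and all one-bin units of level below $\frac{k-1}k$. Define the weight of a unit by
\[
w(U)=\begin{cases}
\frac k{k-1}s(U)+\min\{1,2g(U)\}-\frac{2}{k-1}\varphi(U) & \mbox{if } U\in\mathcal U,\\[2pt]
\frac k{k-1}s(U) & \mbox{otherwise.}
\end{cases}
\]
By Lemma \ref{charge}, the total weight is at most $\frac{kV+C}{k-1}\leq\frac{2k}{k-1}OPT(L)$. It remains to show that the weight of each unit is at least its number of bins. This is clear for $U\notin\mathcal U$.

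Let $U$ be a pair. By Claim \ref{half}, $w(U)\geq s(U)+\min\{1,2g(U)\}$. The total free space $2-s(U)$ is below $1$, and it is at most $2g(U)$. Hence $w(U)\geq 2$.

Let $U$ be a single bin of level $x<\frac{k-1}k$. Since $\varphi(U)\leq x$, we have
\[
w(U)\geq x-\frac x{k-1}+\min\{1,2-2x\}.
\]
For $x\leq\frac 12$ this is at least $1$. For $x>\frac 12$ it equals $2-\frac k{k-1}x>1$.
\end{proof}

Theorems \ref{detlb} and \ref{ub} together prove Theorem \ref{main}.

\section{An algorithm for two-dimensional vector packing}\label{vec}
The algorithm of this section forms groups of similar items and matches groups that are long in different coordinates. Some groups are deliberately left partly empty. Keeping a fixed proportion of such groups, and choosing the weights according to the final packing, are ideas that go back to Refined Harmonic \cite{LL85}.

\subsection{The algorithm}
An item has type $1$ if its first coordinate is at least its second coordinate, and type $2$ otherwise. For items and groups of either type, we denote the coordinate of the type by $u$ and call it the {\it main} coordinate. The other coordinate is denoted by $v$. An item is {\it huge} if $u>\frac 12$.

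Fix $\eps>0$ such that $1/\eps$ is an even integer. Additive terms $O(1)$ below may depend on $\eps$. Huge items are not rounded. For every other item, round the ratio $v/u$ up to a multiple $\rho$ of $\eps$. If $u>\eps^2$, round $u$ up to a multiple $x\leq\frac 12$ of $\eps^3$, and treat the item as having coordinates $x$ and $\rho x$.

Items with $u\leq\eps^2$ are collected by Next Fit into containers of main size $\eps$, separately for each type and each $\rho$. A container is treated as one item, with coordinates $\eps$ and $\rho\eps$, that arrives when the container is opened.

The rounded items that are not huge fall into a constant number of {\it classes}, each given by a type and a pair $(x,\rho)$. The main coordinates of the original items sum to at most $2\cdot OPT$. Hence, after rounding, the sum of each coordinate over all items is at most $(1+O(\eps))OPT+O(1)$.

For a class $(x,\rho)$, let $t=\lfloor\frac 2{3x}\rfloor\geq 1$. A {\it short group} is a reservation of space for $t$ items of the class, and a {\it long group} is a reservation for $t+1$ items. Their main coordinates $tx$ and $\ell=(t+1)x$ satisfy $\frac\ell2\leq tx\leq\frac 23<\ell\leq 1$. To see that $\ell\leq1$, note that either $x\leq\frac 13$, or $t=1$ and $x\leq\frac 12$.

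A new group is created for a class when an item of the class arrives and finds no free place. The new group is long if the class already has $g$ groups whose main coordinates sum to less than $\frac 23g$, and it is short otherwise. By induction, this sum always differs from $\frac 23g$ by at most $\frac 13$. As a short group has main coordinate at least $\frac\ell2$, the number of long groups is at most
\begin{equation}\label{long}
\Big(\frac 4{3\ell}-1\Big)g+1 .
\end{equation}

Every huge item forms a group by itself. A new group is placed in a bin that holds exactly one group, of the other type, if the two fit together. If there is no such bin, it is placed in a new bin.

\subsection{Analysis}
Call a group {\it single} if it is alone in its bin at the end. Two single groups of different types do not fit together. Two huge items of the same type do not fit together either, so there are at most $OPT$ single huge items.

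We give the two coordinates prices $\alpha$ and $2.4-\alpha$, where $\alpha\in[0.8,1.6]$. For a given group, let $a$ be the price of its main coordinate and let $a'=2.4-a$. The {\it price} of the group is $au+a'v$. Each class has at most one group with free places, so the total price is at most $(2.4+O(\eps))OPT+O(1)$. Let
\[
\theta(a)=\frac{\max\{1-\frac 23a,\ 0.79-\frac 12a\}}{2.4-a},
\]
and call a group {\it cheap} if $v\leq\theta(a)$ and $u\leq 1-\theta(a')$.

\begin{lemma}\label{nocheap}
There is a value $\alpha\in[0.8,1.6]$ for which no single group is cheap.
\end{lemma}
\begin{proof}
For $j=1,2$, let $I_j$ be the set of values $\alpha$ for which some single group of type $j$ is cheap. These sets are closed, since $\theta$ is continuous. They are disjoint, since two cheap groups of different types fit together. As $\theta(1.6)<0$, we have $1.6\notin I_1$ and $0.8\notin I_2$. An interval is connected, so $I_1$ and $I_2$ do not cover $[0.8,1.6]$.
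\end{proof}

Fix such an $\alpha$. Charge $1$ to every single group, and charge $w(a)=\frac 23a-0.3$ to every other group. We have $0<w(a)<1$ and $w(a)+w(a')=1$, so the total charge is the number of bins. Writing $e=a-1.2\in[-0.4,0.4]$, we will use the identity
\begin{equation}\label{ident}
a\big(1-\theta(a')\big)=\min\Big\{1+\frac e3,\ 1.01+\frac e2\Big\}.
\end{equation}
Its right side is at least $0.81$, and it is also at least $\frac 23a$.

\begin{lemma}\label{huge}
A huge item that is not single has price at least its charge. A single huge item has price at least $0.79$.
\end{lemma}
\begin{proof}
The first part holds as $\frac a2\geq w(a)$. A single item is not cheap. If $v>\theta(a)$, its price is at least $\frac a2+(0.79-\frac a2)$. If $u>1-\theta(a')$, its price is at least $0.81$ by (\ref{ident}).
\end{proof}

\begin{lemma}\label{class}
For every class, the total charge of its groups exceeds their total price by at most $O(1)$.
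\end{lemma}
\begin{proof}
Let the class have $g$ groups. Their total price is at least $\frac 23(a+a'\rho)g-O(1)$. If none of them is single, we are done since $\frac 23a\geq w(a)$.

Suppose that some short group is single. By (\ref{ident}) it has $u\leq\frac 23\leq 1-\theta(a')$. It is not cheap, so $\frac 23\rho\geq v>\theta(a)$. Then $\frac 23(a+a'\rho)>1$, and we are done.

In the remaining case some long group is single, and no short group is. By (\ref{long}), it suffices to show that
\[
\frac 23(a+a'\rho)\geq w(a)+\big(1-w(a)\big)\Big(\frac 4{3\ell}-1\Big).
\]
Multiply by $\frac 32\ell$, and use $v=\rho\ell$ and $w(a)=\frac 12+\frac 23e$. The inequality becomes $h(\ell)+a'v\geq 0$, where
\[
h(\ell)=a\ell-1-\frac{2e}3(3\ell-2).
\]
The function $h$ is increasing, since $a-2e>0$. If $v>\theta(a)$, then $h(\ell)\geq h(\frac 23)=\frac 23a-1$ and $a'v>1-\frac 23a$, as required.

Otherwise $\ell>1-\theta(a')$. By (\ref{ident}), it is enough to check that $h$ is non-negative at the two points where $a\ell=1+\frac e3$ and $a\ell=1.01+\frac e2$. At the first point $a\cdot h(\ell)=e^2$. At the second point $a\cdot h(\ell)=\frac 56e^2+0.19e+0.012$, which is positive because its discriminant is $0.0361-0.04<0$.
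\end{proof}

By Lemmas \ref{huge} and \ref{class}, the number of bins exceeds the total price by at most $0.21\cdot OPT+O(1)$. It is therefore at most $(2.61+O(\eps))OPT+O(1)$. Rescaling $\eps$ gives the following.

\begin{theorem}
For every $\eps>0$, there is a deterministic online algorithm for two-dimensional vector packing whose asymptotic competitive ratio is at most $2.61+\eps$.
\end{theorem}

\end{document}
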